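\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newcommand{\out}{\operatorname{out}}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Partial independent transversals of linear defect]{Sharp bounds for partial independent transversals of linear defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an $r$-partite graph with maximum degree $\Delta$ and parts of size $n$. We show that $G$ has a partial independent transversal missing fewer than $D$ parts if $n>(2-\frac3q+\frac{r}{q^2D})\Delta$, where $q$ is even and $q\le r/D\le q+1$, or $q=2$ and $2\le r/D\le4$. For every even $q$ this is exactly tight for infinitely many ratios $r/D$, with $D$ linear in $r$. In complementary form, it solves the multipartite clique problem of Bollob\'as, Erd\H{o}s and Szemer\'edi for a three-parameter family of pairs $(r,t)$, and it shows that a construction of Haxell, Mittal and Zhao is optimal there. The proof uses a strengthening of the Haxell--Szab\'o theorem to parts of unequal size, which we prove in one page.
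\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $G$ be an $r$-partite graph with classes $V_1,\dots,V_r$. A \emph{partial independent transversal}, or \emph{partial IT}, is an independent set with at most one vertex in each class. It is a \emph{$t$-IT} if it has $t$ vertices, and a \emph{full IT} if it meets every class. The \emph{defect} of $G$ is the number of classes missed by a largest partial IT.

In 1975, Bollob\'as, Erd\H{o}s and Szemer\'edi \cite{BES} asked for the largest minimum degree $f(n,r,t+1)$ of a $K_{t+1}$-free $r$-partite graph with parts of size $n$. We work with the complementary form of their question. Following \cite{HMZ}, for $r>D\ge1$ let $n(r,D,\Delta)$ be the largest $n$ such that some $r$-partite graph with parts of size $n$ and maximum degree at most $\Delta$ has defect at least $D$. Taking complements gives
\begin{equation}\label{eq:fn}
f(n,r,r-D+1)=(r-1)n-\min\{\Delta: n\le n(r,D,\Delta)\}.
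\end{equation}

The case $D=1$ was settled by Haxell \cite{H01}, Szab\'o and Tardos \cite{ST}, and Haxell and Szab\'o \cite{HS}:
\begin{equation}\label{eq:D1}
n(r,1,\Delta)=\left\lfloor\left(2-\frac2q\right)\Delta\right\rfloor,\qquad\text{where } q=2\lfloor r/2\rfloor .
\end{equation}
For general $D$, Tur\'an's theorem and the defect form of Haxell's theorem give, respectively,
\begin{equation}\label{eq:classical}
n(r,D,\Delta)\le\left(\frac rD-1\right)\Delta
\qquad\text{and}\qquad
n(r,D,\Delta)\le 2\left(1-\frac Dr\right)\Delta .
\end{equation}
Write $t=r-D$. The first bound is tight when $t$ divides $r$, and the second when $r/D$ is an even integer. Lo, Treglown and Zhao \cite{LTZ} determined $f(n,r,t+1)$ when $t$ divides $r+1$, and up to an additive constant when $r=\Omega(t^2)$. Kasugai \cite{K1,K2} refined their results and completed the case $t=3$. At the other end, Haxell, Mittal and Zhao \cite{HMZ} determined $n(r,D,\Delta)$ when $r=\Omega(D^2)$, and showed that $n(6,2,\Delta)=\lfloor5\Delta/4\rfloor$.

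These results say little about the central range, in which $t$ and $D$ are both proportional to $r$. When $r/D>2$ is fixed and $r\to\infty$, the upper bounds of \cite{HMZ} tend to the second bound in \eqref{eq:classical}, and they stay away from the known constructions unless $r/D$ is an even integer. Our main result gives a sharp bound in this range.

\begin{theorem}\label{main}
Let $q\ge2$ be even. Suppose that $q\le r/D\le q+1$, or that $q=2$ and $2\le r/D\le4$. Then every $r$-partite graph with maximum degree at most $\Delta$ and with classes of size
\[
|V_i|>\left(2-\frac3q+\frac{r}{q^2D}\right)\Delta
\]
has an $(r-D+1)$-IT. In other words, $n(r,D,\Delta)\le\bigl(2-\frac3q+\frac{r}{q^2D}\bigr)\Delta$.
\end{theorem}

The theorem applies whenever $\lfloor r/D\rfloor$ is even, whenever $D$ divides $r$, and whenever $r/2\le t\le4r/5$. Its formula contains both bounds in \eqref{eq:classical}: it is Haxell's bound when $r=qD$, and substituting $q=1$ gives Tur\'an's bound. It matches the construction of \cite[Corollary 2.3]{HMZ}, once the rounding there is improved.

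\begin{corollary}\label{exact}
Let $q\ge2$ be even and let $\ell$ be a positive integer, with $\ell\ge q$ if $q\ge4$. Put $c=2-\frac2q+\frac1{q\ell}$. For every $j\ge1$, if $r=q(\ell+1)j$ and $D=\ell j$, then
\[
n(r,D,\Delta)=\lfloor c\Delta\rfloor
\qquad\text{and}\qquad
f(n,r,r-D+1)=(r-1)n-\lceil n/c\rceil .
\]
\end{corollary}

The value of $n(6,2,\Delta)$ is the case $(q,\ell,j)=(2,2,1)$. Taking $q=2$, $j=1$ and arbitrary $\ell$ gives
\[
f(n,2t-2,t+1)=(2t-3)n-\left\lceil\frac{2t-4}{2t-3}\,n\right\rceil\qquad\text{for all }t\ge3,
\]
which is the next diagonal after the case $r=2t-1$ solved in \cite{LTZ}. Taking $\ell=q$ shows that for every odd $m\ge3$,
\[
n(mD,D,\Delta)=\left\lfloor\left(2-\frac2{m-1}+\frac1{(m-1)^2}\right)\Delta\right\rfloor
\qquad\text{whenever $m-1$ divides $D$.}
\]
This is the setting of \cite[Theorem 1.3]{HMZ}.

Without any divisibility assumption, Theorem~\ref{main} is tight up to a term of lower order.

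\begin{corollary}\label{approx}
Let $q,r,D$ be as in Theorem~\ref{main}, and write $r=q(1+s)D$. Then
\[
\left\lfloor\left(2-\frac2q+\frac{s-s^2}q-\frac1{qD}\right)\Delta\right\rfloor\le n(r,D,\Delta)\le\left(2-\frac2q+\frac sq\right)\Delta .
\]
\end{corollary}

For comparison, the second bound in \eqref{eq:classical} is $\bigl(2-\frac2q+\frac{2s}{q(1+s)}\bigr)\Delta$. Thus, for small $s$, it overestimates the excess over $(2-2/q)\Delta$ by a factor close to $2$.

The proof of Theorem~\ref{main} needs a version of \eqref{eq:D1} for classes of different sizes. For $S\subseteq[r]$ let $V_S=\bigcup_{i\in S}V_i$. Haxell's theorem gives a full IT if $|V_S|>2\Delta(|S|-1)$ for every nonempty $S$. We determine exactly when this condition can be dropped for $S=[r]$.

\begin{theorem}\label{unequal}
Let $G$ be an $r$-partite graph with $r\ge2$ and maximum degree at most $\Delta$. Suppose that $|V_S|>2\Delta(|S|-1)$ for every nonempty proper subset $S$ of $[r]$. Then $G$ has a full IT, unless there is a partition $[r]=S_1\cup S_2$ with
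\begin{equation}\label{eq:partition}
|V_{S_1}|\le(2|S_1|-1)\Delta\qquad\text{and}\qquad|V_{S_2}|\le(2|S_2|-1)\Delta .
\end{equation}
Conversely, for any class sizes that admit such a partition, some graph of maximum degree at most $\Delta$ has no full IT.
\end{theorem}

If $r$ is odd and all classes are larger than $2\Delta(1-\frac1{r-1})$, then the hypothesis holds and the smaller side of any partition violates \eqref{eq:partition}. So Theorem~\ref{unequal} contains the main result of \cite{HS}. That result and the upper bounds of \cite{HMZ} were proved by stability arguments, which need the graph to be very close to extremal. Our proofs use no stability, and this is what allows $D$ to be linear in $r$.

\subsection{Notation}
Throughout, $G$ has maximum degree at most $\Delta$, where $\Delta\ge1$. For a vertex set $Y$ we put $\|Y\|=|Y|/\Delta$, and $N(Y)$ is the set of vertices of $G$ with a neighbor in $Y$. Thus $\|N(Y)\|\le|Y|$. We say that $Y$ \emph{dominates} $Z$ if $Z\subseteq N(Y)$, and we write $Y+z$ and $Y-z$ for $Y\cup\{z\}$ and $Y\setminus\{z\}$.

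We identify classes with their indices. An \emph{IT of $B$}, where $B\subseteq[r]$, is an independent set consisting of one vertex from each class in $B$. For $U\subseteq[r]$ and $X\subseteq V(G)$, the \emph{subsystem} $(U,X)$ is the graph $G[V_U\setminus X]$ with the possibly empty classes $V_i\setminus X$, $i\in U$. If $H=(U,X)$, then $H-Y=(U,X\cup Y)$.

\subsection{Organization}
Section~\ref{sec:cons} contains the constructions and derives Corollaries~\ref{exact} and~\ref{approx} from Theorem~\ref{main}. In Section~\ref{sec:frames} we set up the alternating tree argument and prove Theorem~\ref{unequal}. We prove Theorem~\ref{main} in Section~\ref{sec:main}, and discuss what remains open in Section~\ref{sec:conc}.

\section{Constructions and proofs of corollaries}\label{sec:cons}

The constructions below are those of \cite{ST} and \cite[Section 2]{HMZ}, arranged so that nothing is lost to rounding; see also \cite{HW}.

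Given a graph on $V_S$, call a set of isolated vertices a \emph{key} if it meets every IT of $S$. A single class, with no edges, is its own key. Suppose that we have graphs on disjoint sets of classes $S_1$ and $S_2$, with keys $Z_1$ and $Z_2$. To \emph{join} them, choose $A_i\subseteq Z_i$ of size $\min\{\Delta,|Z_i|\}$ and add all edges between $A_1$ and $A_2$. This creates no degree above $\Delta$, and $(Z_1\setminus A_1)\cup(Z_2\setminus A_2)$ is a key for $S_1\cup S_2$.

\begin{lemma}\label{key}
For any nonempty set $S$ of classes of prescribed sizes, there is a graph on $V_S$ with maximum degree at most $\Delta$ and a key of size at most $\max\{\Delta,\,|V_S|-2\Delta(|S|-1)\}$.
\end{lemma}

\begin{proof}
If some class has size at most $\Delta$, take it as the key. Otherwise join the classes one at a time. If the key ever has size at most $\Delta$, stop and leave the remaining classes isolated. If this never happens, then each join removes exactly $2\Delta$ vertices from the union of the two keys, which gives the second bound.
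\end{proof}

If \eqref{eq:partition} holds, then applying Lemma~\ref{key} to $S_1$ and $S_2$ and joining the results gives a graph whose key is empty. This proves the converse part of Theorem~\ref{unequal}.

\begin{proposition}\label{construction}
Let $q\ge2$ be even and let $\ell\ge1$ be an integer.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $r\ge qD$, then $n(r,D,\Delta)\ge\lfloor(2-\frac2q)\Delta\rfloor$.
\item If $r\ge q(D+\lceil D/\ell\rceil)$, then $n(r,D,\Delta)\ge\lfloor(2-\frac2q+\frac1{q\ell})\Delta\rfloor$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let all classes have the claimed size $n$. Apply Lemma~\ref{key} to two sets of $q/2$ classes and join the results. We obtain a \emph{row} of $q$ classes with a key of size at most $\max\{0,\,qn-2(q-1)\Delta\}$. In (i) the key is empty, and we take $D$ disjoint rows.

In (ii) the key has size at most $\Delta/\ell$. Put $j=\lceil D/\ell\rceil$, take $D+j$ rows, and divide them into $j$ groups of at most $\ell+1$ rows. Add all edges between the keys of different rows in the same group. The maximum degree is still at most $\Delta$. A partial IT meets all classes of at most one row in each group, so it misses at least $D$ classes. In both cases, any remaining classes are left isolated.
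\end{proof}

\begin{proof}[Proof of Corollary~\ref{exact}]
We have $r/D=q+q/\ell$, so Theorem~\ref{main} applies and gives $n(r,D,\Delta)\le c\Delta$. Proposition~\ref{construction}~(ii) gives the matching lower bound, and \eqref{eq:fn} gives the value of $f$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{approx}]
The upper bound is Theorem~\ref{main}. Put $j=\lfloor r/q\rfloor-D$, so that $sD-1<j\le sD$. If $j=0$, then $s<1/D$ and we use Proposition~\ref{construction}~(i). Otherwise we use Proposition~\ref{construction}~(ii) with $\ell=\lceil D/j\rceil$, noting that $\lceil D/\ell\rceil\le j$ and
\[
\frac1\ell\ge\frac j{D+j}\ge\frac jD-\frac{j^2}{D^2}\ge s-\frac1D-s^2.\qedhere
\]
\end{proof}

\section{Frames and proof of Theorem~\ref{unequal}}\label{sec:frames}

The following definition retains the one property that we need from the induced matching configurations of \cite{HS}.

\begin{definition}
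A \emph{frame} on a nonempty set $B\subseteq[r]$ is a set $I\subseteq V_B$ with $|I|\le2(|B|-1)$ that contains an IT of $B\setminus\{i\}$ for every $i\in B$.
\end{definition}

The empty set is a frame on any single class. If $I$ is a frame on $B$ and $z\in V_B\setminus N(I)$, then $I+z$ contains an IT of $B$ through $z$.

The next lemma is Haxell's alternating tree argument \cite{H95,H01}, modified so that it can dominate prescribed vertices more than once.

\begin{lemma}\label{chain}
Let $F$ be a subsystem with a full IT, let $E$ be a set of vertices outside the classes of $F$, and let $\mu\colon E\to\mathbb Z$. Suppose that every full IT of $F$ contains at least $\mu(z)$ neighbors of each $z\in E$. Then there are a full IT $T$ of $F$ and sets $L\subseteq T$ and $W\subseteq E\cup V(F)$ with $|W|\le|L|$ such that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each $z\in E$ has at least $\mu(z)$ neighbors in $L$.
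\item $W\cup L$ dominates every class of $F$ that meets $L$, and $W\setminus E$ lies in these classes.
\item If $E\subseteq V_{i_0}$ for a class $i_0$ not in $F$, $\mu\equiv1$ and $|W|=|L|$, then $W\cup L$ is a frame on the set consisting of $i_0$ and the classes that meet $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a full IT $T$ of $F$ and vertices $w_1,\dots,w_m$, where $m\ge0$, put
\[
L_{<j}=T\cap N(\{w_1,\dots,w_{j-1}\})\qquad\text{and}\qquad L_j=(T\cap N(w_j))\setminus L_{<j}.
\]
Call $(T;w_1,\dots,w_m)$ a \emph{chain} if $L_j\ne\emptyset$ for all $j<m$ and each $w_j$ has one of two types:
\begin{enumerate}[label=(\alph*)]
\item $w_j\in E$, and $w_j$ has fewer than $\mu(w_j)$ neighbors in $L_{<j}$;
\item $w_j\in V(F)$ lies in a class that meets $L_{<j}$, and has no neighbor in $\{w_1,\dots,w_{j-1}\}\cup L_{<j}$.
\end{enumerate}
There are finitely many chains. Choose one for which $(|L_1|,\dots,|L_m|,\infty)$ is lexicographically smallest.

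Suppose that $m\ge1$ and $L_m=\emptyset$. By our hypothesis, $w_m$ cannot have type (a). So it has type (b), and it has no neighbor in $T$. Its class contains a vertex $v\in L_j$ for some $j<m$. Then $(T-v+w_m;w_1,\dots,w_j)$ is a chain with the sets $L_1,\dots,L_{j-1},L_j-v$, contradicting our choice.

Hence every $L_j$ is nonempty. Put $W=\{w_1,\dots,w_m\}$ and $L=\bigcup_jL_j$, so that $|W|\le m\le|L|$. A vertex that violates (i), or is left undominated in (ii), could be appended to the chain. This would make the sequence smaller, so (i) and (ii) hold.

In (iii), each $w_j$ has exactly one neighbor $v_j$ in $T$, and $L=\{v_1,\dots,v_m\}$. The set $L$ is the required IT missing $i_0$. To miss the class of $v_j$, put $j_1=j$, and as long as $w_{j_h}$ has type (b), let $v_{j_{h+1}}$ be the vertex of $L$ in its class. The indices decrease, so we end at a vertex of type (a). The vertices $w_{j_1},w_{j_2},\dots$ are pairwise nonadjacent by (b). Replacing $v_{j_1},v_{j_2},\dots$ by them in $L$ gives the required IT.
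\end{proof}

\begin{corollary}\label{haxell}
Let $H=(U,X)$ be a subsystem with no full IT. Then there are a nonempty set $B\subseteq U$ and a set $J\subseteq V_B\setminus X$ with $|J|\le2(|B|-1)$ that dominates $V_B\setminus X$. If $|J|=2(|B|-1)$, then $J$ is a frame on $B$. Moreover, if $H$ has an IT of $U\setminus\{i_0\}$, then we may require that $i_0\in B$ and that $J$ contains an IT of $B\setminus\{i_0\}$.
\end{corollary}

\begin{proof}
After passing to a minimal set of classes with no IT, we may assume that $H$ has an IT of $U\setminus\{i_0\}$. Apply Lemma~\ref{chain} with $F=(U\setminus\{i_0\},X)$, $E=V_{i_0}\setminus X$ and $\mu\equiv1$, and take $J=W\cup L$.
\end{proof}

We now prove Theorem~\ref{unequal}. The main idea is to move from one nearly dominated set of classes to another, in such a way that the dominating set wastes less of its degree every two steps. This extends Graver's argument for $r=3$ (see \cite{BES}).

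\begin{proof}[Proof of Theorem~\ref{unequal}]
The converse was proved in Section~\ref{sec:cons}. Suppose that $G$ has no full IT and that no partition satisfies \eqref{eq:partition}. Put $a(S)=2|S|-\|V_S\|$. This function is additive, and $a(S)<2$ for every proper subset $S$. By Corollary~\ref{haxell}, we must have $a([r])\ge2$. Hence $a(\{i\})>0$ for every $i$. It follows that there are no disjoint sets $S,S'$ with $a(S)\ge1$ and $a(S')\ge1$.

For $I\subseteq V_S$ with $|I|\le2(|S|-1)$ and a vertex $v\notin V_S$, define
\[
\eps(S,I,v)=2|S|-1-\|N(I+v)\cap V_S\| .
\]
Since $\|N(I+v)\|\le|I|+1$, we have
\begin{equation}\label{eq:eps}
\|N(I+v)\setminus V_S\|+\bigl(2(|S|-1)-|I|\bigr)\le\eps(S,I,v).
\end{equation}
Call $(S,I,v)$ a \emph{state} if $I$ is a frame on $S$, $v$ has no neighbor in $I$, and $\eps(S,I,v)<1$. Call it \emph{complete} if $I+v$ dominates $V_S$; in this case $\eps(S,I,v)=a(S)-1$. By \eqref{eq:eps}, a set $I$ supplied by Corollary~\ref{haxell} is automatically a frame when $\eps(S,I,v)<1$.

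Complete states exist. Indeed, take any vertex $v$, delete its class and $N(v)$, and apply Corollary~\ref{haxell}. We get $S$ and $I$ such that $I+v$ dominates $V_S$, and $\eps(S,I,v)=a(S)-1<1$.

We next describe a step from a state $(S,I,v)$, given a vertex $z\in V_S\setminus N(I)$. Let $P$ be an IT of $S$ through $z$ inside $I+z$, with $v$ added if $v$ is not adjacent to $z$. Delete $N(P)$ and the classes that meet $P$. The remaining subsystem has no full IT, so Corollary~\ref{haxell} gives sets $S'$ and $I'$ in it. Then $z$ has no neighbor in $I'$, and $V_{S'}\subseteq N(I'+z)\cup N(I+v)$. By \eqref{eq:eps},
\begin{equation}\label{eq:step}
\eps(S',I',z)\le\eps(S,I,v)+a(S')-1 .
\end{equation}
In particular, $(S',I',z)$ is a state if the right-hand side is less than $1$.

Let $(S_0,I_0,v_0)$ be a complete state whose value $\eps_0$ is smallest. Then $a(S_0)=1+\eps_0\ge1$. As $a(S_0)<2$, the frame $I_0$ does not dominate $V_{S_0}$, so we can take a step to $(S_1,I_1,v_1)$. Since $S_1$ is disjoint from $S_0$, we have $a(S_1)<1$. Thus the new value satisfies $\eps_1<\eps_0$.

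Now suppose that we have reached a state $(S_j,I_j,v_j)$ with $j\ge1$ and $\eps_j<\eps_0$. It is not complete, so we can take a step with $z\in V_{S_j}\setminus N(I_j+v_j)$. Then $v_j\in P$, so the disjoint sets $S_j$ and $S_{j+1}$ both miss the class of $v_j$. Hence $a(S_j)+a(S_{j+1})<2$, and two applications of \eqref{eq:step} give
\[
\eps_{j+1}\le\eps_{j-1}+a(S_j)+a(S_{j+1})-2<\eps_{j-1}\le\eps_0 .
\]
So the process never stops, and $\eps_0>\eps_2>\eps_4>\cdots$. This is impossible, as there are finitely many states.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

The proof has two parts. First we show that a graph of defect $D$ contains $D$ disjoint sets of classes, each of which loses all its ITs when we delete a set of vertices whose total size we control. This alone settles the case $q=2$. For larger $q$, we combine it with an induction that removes a partial IT with as few outside neighbors as possible, relative to its size.

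The first lemma is related to the forests of \cite[Section 3]{HMZ}, but needs no assumption on the sizes of the classes.

\begin{lemma}\label{forest}
Let $H=(U,X)$ be a subsystem of defect $D\ge1$. Then there are a set $S\subseteq U$, disjoint nonempty sets $C_1,\dots,C_D\subseteq S$, and sets $Y_j,Y_j'\subseteq V_{C_j}\setminus X$ such that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $H-Y_j$ contains a frame on $C_j$ that dominates $V_{C_j}\setminus(X\cup Y_j)$.
\item $H-(Y_j\cup Y'_j)$ contains no IT of $C_j$.
\item $\sum_j\|Y_j\|\le2(|S|-D)-\|V_S\setminus X\|$ and $\sum_j\|Y_j'\|\le|U\setminus S|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider frames $I_1,\dots,I_D$ in $H$, on disjoint sets $C_1,\dots,C_D$, and put $I=\bigcup_jI_j$ and $C=\bigcup_jC_j$. We require that no edge joins two different frames, and that the subsystem $F=(U\setminus C,\,X\cup N(I))$ has a full IT. Such frames exist: take empty frames on the $D$ classes missed by a largest partial IT. Choose them with $|C|$ as large as possible, and put
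\[
E=\bigcup_j\,V_{C_j}\setminus(X\cup N(I_j)).
\]

We claim that for every full IT $T$ of $F$, each $z\in E$ has at least two neighbors in $I\cup T$. Suppose that $z\in E\cap V_{C_1}$, say, has at most one. If $z$ has no neighbor in $T$, then each $I_j$ with $j\ge2$ contains an IT of all but one class of $C_j$ that avoids $N(z)$. Together with $T$ and an IT of $C_1$ inside $I_1+z$, these form a partial IT of $H$ that misses only $D-1$ classes, a contradiction. So the only neighbor of $z$ in $I\cup T$ is some $v\in T$. Then $I_1+z+v$ is a frame on $C_1$ together with the class of $v$. It sends no edge to the other frames or to $T-v$, contradicting the maximality of $|C|$. This proves the claim.

We can therefore apply Lemma~\ref{chain} with $\mu(z)=2-|N(z)\cap I|$, obtaining $T$, $L$ and $W$. Let $S$ consist of $C$ and the classes that meet $L$. The set $J=I\cup W\cup L$ dominates $V_S\setminus X$, and
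\[
|J|\le2(|C|-D)+2|L|=2(|S|-D).
\]
Let $Y_j$ be the set of vertices of $V_{C_j}\setminus X$ with a neighbor in $(I\setminus I_j)\cup L$, and let $Y_j'$ be the set of those with a neighbor in $T\setminus L$.

Each vertex of $E$ has at least two neighbors in $I\cup L$, so $E\cap V_{C_j}\subseteq Y_j$. As $I_j\cap Y_j=\emptyset$, this proves (i). An IT of $C_j$ in $H-(Y_j\cup Y_j')$ would extend, by $T$ and the other frames, to a partial IT missing only $D-1$ classes. This proves (ii).

Finally, every vertex of $Y_j$ has at least two neighbors in $J$. We have seen this for the vertices of $E$, and any other vertex of $Y_j$ has one neighbor in $I_j$ and one outside it. Summing the degrees of the vertices of $J$ gives $\|V_S\setminus X\|+\sum_j\|Y_j\|\le|J|$. This and $|T\setminus L|=|U\setminus S|$ give (iii).
\end{proof}

For the rest of the section we work in the following setting.

\begin{setup}\label{setup}
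The integer $q\ge2$ is even. We have $0\le s\le1$ if $q=2$, and $0\le s\le1/q$ if $q\ge4$. We put $\delta=(2-s)/q$, and every class of $G$ satisfies $\|V_i\|>2-\delta$.
\end{setup}

If $r=q(1+s)D$, then $2-\delta=2-\frac3q+\frac r{q^2D}$. So Theorem~\ref{main} follows from the next statement.

\begin{theorem}\label{defect}
If $G$ is as in Setup~\ref{setup} and has defect $D\ge1$, then $r>q(1+s)D$.
\end{theorem}

The next lemma is the only place where we use that $q$ is even.

\begin{lemma}\label{cost}
Let $G$ be as in Setup~\ref{setup}, let $B$ be a set of $k\ge1$ classes, and let $Y\subseteq V_B$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If a frame on $B$ dominates $V_B\setminus Y$, then $\|Y\|>2-k\delta$.
\item If $k=q+1$ and $G-Y$ has no IT of $B$, then $\|Y\|>s/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $k(2-\delta)-\|Y\|<2(k-1)$. For (ii), suppose that $\|Y\|\le s/2$. Every nonempty $S\subseteq B$ satisfies $\|V_S\setminus Y\|>2|S|-|S|\delta-s/2$. This is at least $2|S|-2$ if $|S|\le q$, and at least $2|S|-1$ if $|S|\le q/2$. Every partition of $B$ into two sets has a side with at most $q/2$ classes. So Theorem~\ref{unequal} gives an IT of $B$ in $G-Y$.
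\end{proof}

\begin{proof}[Proof of Theorem~\ref{defect} for $q=2$]
Here $\delta=1-s/2$. Apply Lemma~\ref{forest} to $G$, and put $k_j=|C_j|$ and $y_j=\|Y_j\|+\|Y_j'\|$. By Lemma~\ref{forest}~(iii),
\[
\sum_jy_j<\delta|S|-2D+r-|S|\le r-2D-\frac s2\sum_jk_j .
\]
By Lemma~\ref{cost}, $y_j$ exceeds $1+s/2$, $s$ and $s/2$ when $k_j$ is $1$, $2$ and $3$, respectively. Hence $y_j+sk_j/2\ge2s$ in these cases, and this is trivial when $k_j\ge4$. Summing over $j$ gives $r-2D>2sD$.
\end{proof}

From now on $q\ge4$, so $s\le1/4$. Define
\[
\beta_0=\frac{1+s}{2-s},\qquad p=\frac{\beta_0}2,\qquad u(k)=1+s-\frac kq+p(k\delta-2).
\]
Then $\frac14\le p\le\frac5{14}$ and $\beta_0\delta=(1+s)/q$, so that $p\delta\le1/q\le\beta_0\delta$. Moreover,
\[
u(k)=(1-s)\left(\beta_0-\frac k{2q}\right)=\frac{1-s}2\left(\frac{3s}{2-s}-\frac{k-q}q\right).
\]
Since $1/q\ge s$, it follows that
\begin{equation}\label{eq:u}
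u(q+1)\le ps(1-s)\qquad\text{and}\qquad u(k)\le0\quad\text{for all }k\ge q+2 .
\end{equation}

\begin{lemma}\label{numerical}
Let $1\le k\le q+1$ and $\beta\ge\beta_0$. Put $y_0=2-k\delta$ if $k\le q$, and $y_0=s/2$ if $k=q+1$. If $y\ge y_0$ and $y\ge1-k\delta+\frac k{q\beta}$, then $u(k)\le(\beta-p)y$.
\end{lemma}

\begin{proof}
Put $\kappa=k/q$, and note that $y_0\ge0$. A direct calculation gives
\begin{equation}\label{eq:identity}
p(2-k\delta)-u(k)=s(\beta_0-\kappa).
\end{equation}
If $\kappa\le\beta_0$, then $k\le q$ and $(\beta-p)y\ge p(2-k\delta)\ge u(k)$. So assume that $\kappa>\beta_0$.

The function $\varphi(b)=(b-p)(1-k\delta+\kappa/b)$ is concave for $b>0$. Put $\beta_1=\kappa/(y_0+k\delta-1)$, so that $\varphi(\beta_1)=(\beta_1-p)y_0$. We show that $\varphi\ge u(k)$ at both $\beta_0$ and $\beta_1$. By \eqref{eq:identity},
\[
\varphi(\beta_0)-u(k)=(\kappa-\beta_0)\left(\tfrac12-s\right)\ge0 .
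\]
If $k\le q$, then $\beta_1=\kappa$, and \eqref{eq:identity} gives $\varphi(\beta_1)-u(k)=(\kappa-\beta_0)(2-k\delta-s)\ge0$. If $k=q+1$, then, since $(1+s)(3-2s)\le25/8<10/3$,
\[
\beta_1=\frac{2(q+1)}{(q+2)(2-s)}\ge\frac5{3(2-s)}\ge p(3-2s).
\]
Hence $\varphi(\beta_1)\ge ps(1-s)\ge u(k)$ by \eqref{eq:u}.

If $\beta\ge\beta_1$, then $(\beta-p)y\ge(\beta-p)y_0\ge\varphi(\beta_1)\ge u(k)$. If $\beta_0\le\beta<\beta_1$, then $(\beta-p)y\ge\varphi(\beta)\ge u(k)$ by concavity.
\end{proof}

Suppose that Theorem~\ref{defect} fails for the given $q$ and $s$, and fix a counterexample $G$ with as few classes as possible. If $P$ is an IT of $Q$, put
\[
\out(P)=\|N(P)\setminus V_Q\| .
\]
We stress that this is always computed in $G$. Every nonempty partial IT $P$ has $\out(P)>0$, since otherwise deleting its classes would not decrease the defect and would leave a smaller counterexample. So for each subsystem $H$ we can define $\beta(H)$ to be the least $\beta\ge\beta_0$ such that
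\[
|P|/q\le\beta\out(P)\qquad\text{for every partial IT $P$ of $H$.}
\]

\begin{definition}
A nonempty set $B\subseteq U$ is \emph{closed} in the subsystem $H=(U,X)$ if either
\begin{itemize}
\item $|B|\le q$ and $H$ contains a frame on $B$ that dominates $V_B\setminus X$, or
\item $|B|=q+1$ and $H$ contains no IT of $B$.
\end{itemize}
\end{definition}

By Lemma~\ref{cost}, no set is closed in $G$ itself. The next lemma says that closing a set by deleting few vertices is possible only if $\beta(H)$ is large.

\begin{lemma}\label{release}
Let $H=(U,X)$ and $\beta=\beta(H)$. Suppose that $B$ is closed in $H-Y$ but not in $H$. Put $k=|B|$ and $y=\|(X\cup Y)\cap V_B\|$. Then
\[
y\ge1-k\delta+\frac k{q\beta}\qquad\text{and}\qquad u(k)\le(\beta-p)y .
\]
\end{lemma}

\begin{proof}
We first find a nonempty set $B'\subseteq B$, a vertex $z$ and a set $J$ with $|J|\le2(|B'|-1)$, such that $J+z$ dominates $V_{B'}\setminus(X\cup Y)$ and contains an IT $P$ of $B'$ that lies in $H$.

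If $k\le q$, take $B'=B$ and let $J$ be the frame showing that $B$ is closed in $H-Y$. As $B$ is not closed in $H$, there is a vertex $z\in V_B\setminus(X\cup N(J))$, and this vertex has the required property.

If $k=q+1$, let $Y_0\subseteq Y$ be minimal such that $H-Y_0$ has no IT of $B$. Then $Y_0\ne\emptyset$; take $z\in Y_0$. The subsystem $H-(Y_0-z)$ has an IT of $B$, and it must pass through $z$. Thus $(B,\,X\cup Y_0\cup N(z))$ has no full IT, but has an IT of all classes other than that of $z$. The last part of Corollary~\ref{haxell} now gives $B'$ and $J$.

Put $k'=|B'|$. The set $J+z$ has at most $2k'-1$ vertices, and $\|N(J+z)\cap V_{B'}\|\ge k'(2-\delta)-y$. Therefore
\[
\frac{k'}{q\beta}\le\out(P)\le y+k'\delta-1 .
\]
Since $\delta\ge1/(q\beta)$ and $k'\le k$, the first inequality of the lemma follows. The second follows from Lemmas~\ref{cost} and~\ref{numerical}.
\end{proof}

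We now come to the key inequality. Its induction step is modeled on the greedy proof of Tur\'an's theorem, with a partial IT in place of a vertex of minimum degree.

\begin{proposition}\label{induction}
Let $H=(U,X)$ be a subsystem of defect at least $D\ge1$, and let $\beta=\beta(H)$. Then there is a family $\F$ of disjoint closed sets of $H$ such that
\begin{equation}\label{eq:key}
(1+s)D-\frac{|U|}q<\beta\|X\|+\sum_{B\in\F}\Bigl(u(|B|)-(\beta-p)\|X\cap V_B\|\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
We may assume that the defect is exactly $D$. We use induction on $|U|$; only the first case below uses the induction hypothesis.

\smallskip
\textbf{Case 1:} $\beta>\beta_0$. Then $H$ contains an IT $P$ of a nonempty set $Q$ with $|Q|/q=\beta\out(P)$. Put $U'=U\setminus Q$, $X'=(X\cup N(P))\cap V_{U'}$ and $H'=(U',X')$. Every partial IT of $H'$ can be extended by $P$, so $H'$ has defect at least $D$. Also $\beta(H')\le\beta$.

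By induction, \eqref{eq:key} holds for $H'$ with some family $\F'$. Its right-hand side is nondecreasing in $\beta$, because the members of $\F'$ are disjoint. So we may replace $\beta(H')$ by $\beta$. Since $\beta\|X'\|\le\beta\|X\|+|Q|/q$, we obtain
\[
(1+s)D-\frac{|U|}q<\beta\|X\|+\sum_{B\in\F'}\Bigl(u(|B|)-(\beta-p)\|X'\cap V_B\|\Bigr).
\]
If $B\in\F'$ is not closed in $H$, then its term is nonpositive by Lemma~\ref{release}, and we discard it. For the other terms, replacing $X'$ by $X$ does not decrease them. This gives \eqref{eq:key}.

\smallskip
\textbf{Case 2:} $\beta=\beta_0=2p$. Apply Lemma~\ref{forest}, and put
\[
k_j=|C_j|,\qquad x_j=\|X\cap V_{C_j}\|,\qquad y_j=\|Y_j\|,\qquad y_j'=\|Y_j'\| .
\]
As $\|V_S\setminus X\|>(2-\delta)|S|-\|X\|$, Lemma~\ref{forest}~(iii) gives
\[
0<p\Bigl(\delta|S|+\|X\|-2D-\sum_jy_j\Bigr)+\frac1q\Bigl(|U|-|S|-\sum_jy_j'\Bigr).
\]
Add $(1+s)D-|U|/q$ to both sides. Using $p\delta\le1/q$ and $|S|\ge\sum_jk_j$, and then $\|X\|\ge\sum_jx_j$, we get
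\begin{align*}
(1+s)D-\frac{|U|}q&<p\|X\|+\sum_j\Bigl(u(k_j)-py_j-\frac{y_j'}q\Bigr)\\
&\le\beta\|X\|+\sum_j\Bigl(u(k_j)-p(x_j+y_j)-\frac{y_j'}q\Bigr).
\end{align*}
Let $\F$ consist of the sets $C_j$ that are closed in $H$. Their terms in the last sum are at most the corresponding terms of \eqref{eq:key}. It remains to show that the term of every other $C_j$ is nonpositive.

If $k_j\ge q+2$, this follows from \eqref{eq:u}. If $k_j\le q$, then $C_j$ is closed in $H-Y_j$, so $u(k_j)\le p(x_j+y_j)$ by Lemma~\ref{release}. Finally, if $k_j=q+1$, then $C_j$ is closed in $H-(Y_j\cup Y_j')$, and Lemma~\ref{release} gives
\[
x_j+y_j+y_j'\ge1-\frac{q+1}q\cdot\frac{s(2-s)}{1+s}\ge1-\frac54\cdot\frac12>p .
\]
Since $p\ge1/4\ge1/q\ge s$, we conclude from \eqref{eq:u} that
\[
p(x_j+y_j)+\frac{y_j'}q\ge\frac{x_j+y_j+y_j'}q\ge ps\ge u(q+1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{defect} for $q\ge4$]
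Apply Proposition~\ref{induction} to our counterexample, with $U=[r]$ and $X=\emptyset$. No set is closed in $G$, so $\F$ is empty and \eqref{eq:key} reads $(1+s)D<r/q$. This contradiction completes the proof of Theorem~\ref{defect}, and hence of Theorem~\ref{main}.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

For $t\ge r/2$ we have determined $f(n,r,t+1)$ exactly for the pairs in Corollary~\ref{exact}, and up to the error in Corollary~\ref{approx} for all pairs covered by Theorem~\ref{main}. This is not a complete solution of the problem of \cite{BES}. The following questions remain.

\begin{enumerate}
\item Does the bound of Theorem~\ref{main} hold when $q+1<r/D<q+2$ and $q\ge4$ is even? We conjecture that it does. By Proposition~\ref{construction}, it would then be tight for every integer $\ell>q/2$ in the family of Corollary~\ref{exact}. One obstacle is that $u(q+2)$ becomes positive once $r/D>q+\frac{4q}{3q+2}$, while a set of $q+2$ classes can have no IT even when nothing is deleted.
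\item What is the limit of $n(r,D,\Delta)/\Delta$ when $r/D$ tends to a ratio that is not of the form $q+q/\ell$? Proposition~\ref{construction} puts each key into a single complete multipartite graph. Splitting keys between several such graphs leads to the problem of determining the function $\delta(n,r,t)$ of \cite{LTZ}, which is itself known only in part \cite{LTZ,K2}.
\end{enumerate}

It would also be interesting to remove the hypothesis on proper subsets from Theorem~\ref{unequal}. Is it true that if $G$ has nonempty classes and no full IT, then there are two disjoint sets $S_1,S_2\subseteq[r]$ satisfying \eqref{eq:partition}? By Lemma~\ref{key}, a positive answer would determine, for all class sizes, whether maximum degree $\Delta$ forces a full IT.

\end{document}
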